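\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The complex susceptibility of strongly dissipative H\'enon maps has a singularity in the upper-half plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cessac conjectured, on numerical grounds, that the complex susceptibility of the H\'enon map has a pole in the upper-half plane. We prove that it has a singularity there in the strongly dissipative regime. For every finite $r$ and a positive measure set of parameters, the linear response grows exponentially for generic, and for prevalent, $C^r$ perturbations and observables. The growth rate is at least half the expansion rate along the orbits of tangencies, up to an arbitrarily small loss.
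\end{abstract}

Let $f$ be a diffeomorphism with an SRB measure $\rho$, let $X$ be a vector field and $A$ an observable. A displacement $\epsilon X$ applied at time $0$ changes the average of $A$ at time $n$, to first order, by $\epsilon$ times
\[
\kappa_n(X,A)=\int X\cdot\nabla(A\circ f^n)\,d\rho .
\]
The \emph{complex susceptibility} is
\begin{equation}\label{susc}
\chi(\omega)=\Psi(\lambda)=\sum_{n\ge0}\lambda^n\kappa_n(X,A),\qquad \lambda=e^{i\omega}.
\end{equation}
A power series has a singular point on its circle of convergence. Thus $\chi$ has a singularity in the upper-half plane exactly when the radius of convergence of $\Psi$ is less than $1$.

For a mixing uniformly hyperbolic attractor the radius exceeds $1$, and $\Psi(1)$ is the derivative of $\rho(A)$ with respect to the map \cite{Ru97}. For some Markov unimodal maps, $\Psi$ has poles in the unit disk \cite{Ru05,JR}. Cessac \cite{Ce} simulated the H\'enon map
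\[
f(x,y)=(1-ax^2+y,\;bx)
\]
at $a=1.4$, $b=0.3$, with $X=e_2=(0,1)$ and $A=x$. He observed an exponentially growing response and conjectured that such a pole exists there too. Ruelle \cite{Ru11} then gave a nonrigorous analysis of stable--unstable tangencies. When the stable dimension $d_s$ of $\rho$ is less than $1/2$, he predicts the radius $\exp[-L_+(\frac12-d_s)/(1-d_s)]$, where $L_+$ is the expansion rate along orbits of tangencies.

The rigorous results known to us concern other systems or other questions. For interval maps there are theorems on natural boundaries of $\Psi$ \cite{BMS} and on the failure of linear response \cite{BBS}; see the survey \cite{Ba}. For Lozi maps, Wormell \cite{Wo} derives convergence of the response formula from a conjectural mixing property. For H\'enon maps, $\rho$ depends continuously on the Benedicks--Carleson parameters \cite{ACF}. We know of no earlier proof that the radius is less than $1$ for any H\'enon attractor.

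\begin{theorem}
Let $a^*\in[3/2,2)$ be such that $x\mapsto1-a^*x^2$ is a Misiurewicz map. There is $c>0$ with the following property. For every integer $r\ge1$ and every $0<\theta<c/2$ there is a set $\Delta$ of parameters $(a,b)$, meeting each neighbourhood of $(a^*,0)$ in positive measure, on which $f$ has an SRB measure $\rho$ and the following holds. Let $\Lambda\ge c$ be the expansion rate along tangencies defined in \eqref{Lambda}.
\begin{enumerate}
\item For a residual set of pairs $(X,A)\in C^r\times C^r$, the radius of convergence of \eqref{susc} is at most $e^{-\Lambda/2+\theta}<1$. Hence $\chi$ has a singularity with $\operatorname{Im}\omega\ge\Lambda/2-\theta>0$.
\item For a prevalent set of pairs, $\liminf_n\frac1n\log|\kappa_n(X,A)|\ge\Lambda/2-\theta$.
\end{enumerate}
Both statements remain true if $X$ is restricted to the fields $\varphi\, e_2$. Either sign of $b$ is allowed.
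\end{theorem}

Prevalence is meant in the sense of \cite{HSY}. Since $d_s\to0$ as $b\to0$, the exponent $1/2$ is the one predicted by Ruelle. The theorem does not say whether the singularity is a pole.

The mechanism, due to Ruelle, is that each tangency folds an unstable curve, and the fold contributes the square root of the expansion. The difficulty is that there is a Cantor set of folds, whose contributions could cancel. We prevent this by an observable which is maximal at the tips of all the folds at once.

Section \ref{s1} states the results of Wang and Young that we use. Section \ref{s2} presents the method and the estimates on folds. Section \ref{s3} applies them to the SRB measure near the tangencies. The theorem is proved in section \ref{s4}.

\section{Reminder of Wang and Young's results.}\label{s1}

Put $q(x)=1-a^*x^2$. The Misiurewicz condition means that the orbit of $q(0)$ stays away from $0$ and that all cycles are repelling. In estimates, $b$ stands for $|b|$. Take an interval $I\subset[-1.1,1.1]$ with $q(I)\subset\operatorname{int}I$, and let
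\[
R_0=I\times[-Kb,Kb],\qquad R_k=f^kR_0,\qquad \Omega=\textstyle\bigcap_kR_k .
\]
Near $(a^*,0)$ we have $1.4\le a\le2$, $\|Df\|\le5$ on $R_0$, and $\dist(R_1,\partial R_0)\ge b/K$. The $C^r$ norms are taken on $R_0$.

Extending \cite{BC,BY}, Wang and Young construct a parameter set with the properties (W1), (W2) below and with an SRB measure on $\Omega$. See \cite{WY1}: Theorems 1, 3, 8 and Corollary 3 in the arXiv numbering, and the construction of the critical set in Section 3. There $c>0$ is fixed first, and $\alpha$ is any sufficiently small positive number. Then $\delta,\rho_0,K_0,K$ are fixed. With these constants, the parameter set has positive measure arbitrarily near $(a^*,0)$.

\medskip\noindent\textbf{(W1)} There are nested regions $\cC^{(k)}$, with $\cC^{(0)}=R_0\cap\{|x|<\delta\}$. Each of the finitely many components $Q^{(k)}$ of $\cC^{(k)}$ is bounded by two vertical segments and two \emph{horizontal sides} contained in $\partial R_k$. These sides are graphs with first and second derivatives at most $Kb$. Their length is comparable to $\min(2\delta,\rho_0^k)$ and their distance is at most $Kb^{k/2}$. Each component of $Q^{(k-1)}\cap R_k$ lies between two such graphs stretching across $Q^{(k-1)}$. It contains exactly one $Q^{(k)}$, which is its part over a subinterval. The \emph{critical set} is $\cC=\bigcap_k\cC^{(k)}$.

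\medskip
Put $d_\cC=\delta$ outside $\cC^{(0)}$ and $d_\cC=0$ on $\cC$. Otherwise $d_\cC(z)$ is the horizontal distance from $z$ to the midpoint of the deepest $Q^{(k)}$ containing it.

\medskip\noindent\textbf{(W2)} Each horizontal side of $Q^{(k)}$, $k\ge1$, carries a \emph{critical point of generation $k$}. The critical points and midpoints of generations $\ge k$ in a given $Q^{(k)}$ have abscissas within $K_0b^{k/4}$ of each other. Let $\Gamma$ be the set of critical points. For $\zeta\in\Gamma$ let $\tau$ be the tangent to its side with first coordinate $1$, and put $\zeta_j=f^j\zeta$, $\tau_j=Df^j(\zeta)\tau$, $w_j=Df^j(\zeta)e_2$. Then for $j\ge1$
\begin{equation}\label{crit}
|\tau_j|\le(Kb)^j,\qquad |w_j|\ge K^{-1}e^{cj},\qquad d_\cC(\zeta_j)\ge K^{-1}e^{-\alpha j}.
\end{equation}

In particular $\Gamma$ is within $Kb$ of the origin, $c\le\log5$, and $\cC\subset\overline\Gamma$. We set
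\begin{equation}\label{Lambda}
W_n=\min_{\zeta\in\cC}|Df^n(\zeta)e_2|,\qquad \Lambda=\liminf_n\tfrac1n\log W_n\ \ge c .
\end{equation}

We also use the usual expansion property of Misiurewicz maps \cite[Section 2]{WY2}.

\medskip\noindent\textbf{(W3)} There are $c_0,c_1,\delta_0\in(0,1)$ such that, if $d<\delta_0$ and $x,\dots,q^{j-1}x\in I\setminus(-d,d)$, then $|(q^j)'(x)|\ge c_0de^{c_1j}$. If also $|q^jx|<\delta_0$, then $|(q^j)'(x)|\ge c_0$.

\medskip
Let $\rho$ be an ergodic SRB measure on $\Omega$. Almost every unstable manifold is a smooth curve in $\Omega$. It carries a smooth positive density $\sigma$ with respect to arclength, defined up to a factor and transported by $f$. Conditional measures of $\rho$ on unstable arcs have densities proportional to $\sigma$ \cite{LY}.

\medskip\noindent\textbf{Constants.} Put
\[
\nu=20\alpha/c^2,\qquad\beta=3\nu,\qquad\eta=4\beta/c,\qquad \mu=b^{-1/100}.
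\]
We fix $\alpha$ so small that $\eta\le c/300$ and $136\,r\eta<\theta$. We then choose a small $d_0>0$ and put $S=\{|x|<d_0\}$. Last, $(a,b)$ is taken close enough to $(a^*,0)$; this defines $\Delta$. Constants $K,K_1,K_2$ do not depend on $d_0$ or $(a,b)$. Constants $K'$ may depend on $d_0$, but not on $(a,b)$.

The length of $\partial R_k$ is at most $K5^k$, so there are at most $K^k$ components $Q^{(k)}$. Every point of $\Gamma$ is within $Kb^{k/4}$ of one of generation at most $k$. Choosing $k$ according to $\eps$, we get for small $b$:
\begin{equation}\label{cover}
\overline\Gamma\text{ is covered by at most }K\eps^{-\beta/10}\text{ balls of radius }\eps,\qquad0<\eps<1 .
\end{equation}

\section{The method.}\label{s2}

\subsection{A benchmark.}

Suppose that a curve with uniform density, parametrized by $t$, is mapped to $x_*-aDt^2$, and that the perturbation moves its image with speed $D>0$. For a compactly supported $A$, integration by parts gives the response
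\[
\int DA'(x_*-aDt^2)\,dt=\int\frac{A(x_*)-A(x_*-aDt^2)}{2at^2}\,dt .
\]
This is proportional to $D^{1/2}$, and it is nonnegative if $A$ is maximal at the tip $x_*$. By \eqref{cover} the H\'enon attractor has few distinguishable tips at time $n$. One can therefore make $A$ maximal at all of them, at a small cost in $C^r$ norm.

To carry this out we need precise estimates on folds. Lemmas \ref{fold}--\ref{H} are versions of the bound period estimates of \cite{BC,BY,WY1}. We prove them because the dependence on $\alpha$ matters.

\subsection{Folds.}

Let $(H_N)$ be the statement
\[
|w_i|\le K_1e^{\nu i}|w_j|\qquad\text{for all }\zeta\in\Gamma\text{ and }0\le i\le j\le N .
\]
The constant $K_1$ is fixed in Lemma \ref{H}. For $\zeta\in\Gamma$ and a large $K_2$, put $M_n=\max_{j\le n}|w_j|$ and $u_n=e^{-\beta n}/(K_2M_n)$. Call a curve $\gamma_0(t)=\zeta+t\tau+s(t)e_2$ \emph{flat} if
\[
|s|\le t^2/10,\qquad|s'|\le|t|/10,\qquad|s''|\le1/10 .
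\]
Write $\gamma_n=f^n\circ\gamma_0$ and $V_n(t)=Df^n(\gamma_0(t))e_2$.

\begin{lemma}\label{fold}
Assume $(H_N)$ and let $1\le n\le N$. For complex $t,s$ with $u=|t|^2+|s|\le u_n$,
\begin{equation}\label{expand}
f^n(\zeta+t\tau+se_2)=\zeta_n+t\tau_n+(s-at^2)w_n+E_n,\qquad|E_n|\le10^{-4}u|w_n| .
\end{equation}
On a flat curve, for $0<6t^2\le u_n$,
\begin{equation}\label{curve}
\begin{aligned}
|\gamma_n'-\tau_n+2atw_n|&\le|t||w_n|/5, &\qquad |\gamma_n''+2aw_n|&\le|w_n|/5,\\
|V_n-w_n|&\le10^{-3}|w_n|, & |V_n'|&\le10^{-3}|w_n|/|t| .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Use orthonormal frames with first vector along $w_j$. Then $Df(\zeta_j)$ is upper triangular. Its diagonal entries have moduli $|w_{j+1}|/|w_j|$ and $b|w_j|/|w_{j+1}|$, and the remaining entry is at most $5$. Multiplying these matrices and using $(H_N)$,
\[
\|Df^{n-i}(\zeta_i)\|\le\frac{|w_n|}{|w_i|}\Bigl(1+\frac{b^{n-i}|w_i|^2}{|w_n|^2}+5\sum_{j=i}^{n-1}\frac{b^{j-i}|w_i|^2}{|w_j||w_{j+1}|}\Bigr)\le Ke^{2\nu i}\frac{|w_n|}{|w_i|}.
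\]
Let $D_j=f^j(\zeta+t\tau+se_2)-\zeta_j$, with first coordinate $D_j^x$. We have exactly $D_{j+1}=Df(\zeta_j)D_j-a(D_j^x)^2e_1$. Since $D_0^x=t$ and $w_1=e_1$,
\[
E_n=-a\sum_{j=1}^{n-1}(D_j^x)^2\,Df^{n-j-1}(\zeta_{j+1})e_1 .
\]
The $u_j$ decrease, so by induction $|D_j|\le|t|(Kb)^j+3u|w_j|$ for $1\le j<n$. Also $|w_{j+1}|\ge1/K$ and $|w_j|\le K_1e^{\nu j}|w_{j+1}|$. Hence
\[
|E_n|\le Ku|w_n|\bigl(b^2+uM_ne^{3\nu n}\bigr)\le Ku|w_n|(b^2+1/K_2),
\]
which gives \eqref{expand}. On the polydisk of radii $|t|$, $t^2$ about $(t,s(t))$ we have $u\le6t^2$. Cauchy's inequalities give there, at the centre,
\[
|\partial_t^i\partial_s^jE_n|\le6\cdot10^{-4}\,i!\,j!\,|t|^{2-i-2j}|w_n| .
\]
The chain rule now yields \eqref{curve}.
\end{proof}

\subsection{Returns to the critical region.}

For $1\le m\le\infty$, a nonzero vector $v$ at $z$ is \emph{$m$-admissible} if $z\in R_{m+1}$ and $|Df^{-i}v|\le\mu^i|v|$ for $0\le i\le m$. Here $R_\infty=\Omega$. The second coordinate of $v$ is, up to sign, $b$ times the first coordinate of $Df^{-1}v$. So $v$ has slope at most $2b\mu$. At a point with $|x|\ge d_0/2$, such a vector is multiplied by at least $d_0\ge1/\mu$, and its image is $(m+1)$-admissible.

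\begin{lemma}\label{position}
(a) Let $v$ be $k$-admissible at $z\in Q^{(k)}$, with $z$ at least $b^{k/8}$ from the vertical sides. Then the slope of $v$ is within $b^{k/5}$ of the slope of either horizontal side at the abscissa of $z$.

(b) Let $v$ be $m$-admissible at $z\in S$, with $d_\cC(z)>2b^{m/8}$. There is $\zeta\in\Gamma$ whose horizontal distance $d$ from $z$ satisfies $d_\cC(z)/2\le d\le2d_0$, with the following property. Every graph tangent to $v$ at $z$, with second derivative at most $2b^{1/2}$, is flat relative to $\zeta$ within horizontal distance $d/2$ of $z$.
\end{lemma}

\begin{proof}
(a) For $k\le4$ both slopes are at most $2b\mu$, which suffices. Let $k\ge5$ and $|v|=1$. Consider
\[
\xi(u)=f^k\bigl(f^{-k}z+u\,Df^{-k}v\bigr),\qquad|u|\le b^{k/4}.
\]
Since $f^{-k}z\in R_1$ and $\mu^kb^{k/4}<b/K$, this curve lies in the interior of $R_k$. It has $\xi'(0)=v$ and $|\xi''|\le K^k\mu^{2k}$. It cannot meet the horizontal sides and is too short to reach the vertical ones, so it stays in $Q^{(k)}$. Its height above a horizontal side is thus a function bounded by $Kb^{k/2}$, with second derivative at most $K^k\mu^{2k}$. The derivative of this function at $0$ is then at most $K^k\mu^{2k}b^{k/4}\le b^{k/5}/2$.

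(b) The point $z$ lies well inside some $Q^{(1)}$. If $z\in Q^{(k)}$, let $d_k$ be its horizontal distance to a critical point on a side of $Q^{(k)}$. If $d_k<b^{k/8}$ and $k<m$, then (W1) and (W2) place $z$ in some $Q^{(k+1)}$, at least $b^{(k+1)/8}$ from its vertical sides. The hypothesis on $d_\cC(z)$ forces this process to stop at a finite $k\le m$ with $d:=d_k\ge b^{k/8}$. Let $\zeta$ be the corresponding critical point. Then $d_\cC(z)\le d+K_0b^{k/4}\le2d$, and $d\le2d_0$.

Write $z=\zeta+t\tau+se_2$, so that $|t|=d$, and let $v$ be parallel to $\tau+s'e_2$. By (W1) and (a),
\[
|s|\le Kbd^2+Kb^{k/2}\le d^2/100,\qquad|s'|\le Kbd+b^{k/5}\le d/100 .
\]
Flatness follows by integration.
\end{proof}

We call $d$ the \emph{depth} of the return.

\begin{lemma}\label{recover}
In Lemma \ref{position}(b), assume $(H_N)$ with $N\ge(3/c)\log(1/d)$. There is an integer $1\le p\le(3/c)\log(1/d)$ such that, on a flat curve with $d/2\le|t|\le3d/2$, we have $6t^2\le u_p$ and
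\[
|\gamma_p'|\ge d^{-1+\eta}|\gamma_0'|,\qquad|\gamma_p''|\le5|\gamma_p'|/d,\qquad|\gamma_j'|\le8|\gamma_p'|\quad(0\le j\le p).
\]
\end{lemma}

\begin{proof}
Let $P$ be the largest integer with $14d^2\le u_P$. For small $d_0$ we have $P\ge1$. Also $K^{-1}e^{cP}\le M_P\le d^{-2}$ gives $P\le(3/c)\log(1/d)$. By maximality,
\[
M_P\ge M_{P+1}/5\ge\frac{e^{-\beta(P+1)}}{70K_2d^2}\ge d^{-2+\eta}.
\]
Choose $p\in[1,P]$ with $|w_p|=M_P$. By \eqref{curve}, $|\gamma_p'|\ge1.2\,d|w_p|$, $|\gamma_p''|\le5|w_p|$, and $|\gamma_j'|\le7d|w_p|$ for $j\le p$. Finally $|\gamma_0'|\le1.01$.
\end{proof}

By (W3) and continuity, after decreasing $c_0$, there is $N_0=N_0(d_0)$ with the following property. An admissible vector whose orbit avoids $S$ for $N_0$ steps is multiplied by at least $200$. If the orbit first meets $S$ at a time less than $N_0$, the vector has by then been multiplied by at least $c_0$.

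We cut the orbit of an admissible vector into \emph{blocks}.
\begin{itemize}
\item In the first case the block consists of these $N_0$ steps, and its \emph{weight} is $h=1$.
\item In the second case it consists of the steps up to the return, followed by the $p$ steps of Lemma \ref{recover}. Its weight is $h=\log(1/d)$. The $p$ times after the return are called \emph{bound}, and the others \emph{free}.
\end{itemize}
For small $d_0$ we have $c_0d^{-1+\eta}\ge32d^{-1/2}$. So a block of length $T$ multiplies the vector by at least $e^{h/2}$, and
\begin{equation}\label{length}
h/4\le T\le N_0+3h/c .
\end{equation}
By the last inequality of Lemma \ref{recover} and $8\le\mu$, an $m$-admissible vector ends the block $(m+T)$-admissible. The construction can then be repeated, as long as the hypotheses of Lemmas \ref{position}(b) and \ref{recover} hold at the returns.

\begin{lemma}\label{H}
$(H_N)$ holds for every $N$.
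\end{lemma}

\begin{proof}
By (W3), derivatives of iterates of $q$ along the orbit of $q(0)$ are bounded below. We can therefore choose $K_1$, independent of $d_0$ and larger than the constant in \eqref{crit}, with this property: for any given $N_1$, $(H_{N_1})$ holds near $(a^*,0)$. Take $N_1$ large in terms of $d_0$. Assume $(H_N)$ with $N\ge N_1$, and let $i\le j=N+1$.

If $cj\ge i\log5$, then $|w_i|\le5^i\le e^{cj}\le K_1|w_j|$.

Otherwise, cut the orbit of the $1$-admissible vector $w_1$ into blocks until time $j$ is passed. At a return time $m\le j+N_0$, the vector $w_m$ is $m$-admissible, and $d_\cC(\zeta_m)\ge K^{-1}e^{-\alpha m}>2b^{m/8}$. The depth satisfies $(3/c)\log(1/d)\le3\alpha j/c+K'\le N$. So the blocks are defined, and they have length at most $T=3\alpha j/c+K'$. The norms at the ends of blocks increase, and one step multiplies a norm by at most $5$. As $j<i(\log 5)/c$,
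\[
|w_i|\le5^{2T}|w_j|\le K'\exp\bigl(6(\log5)^2\alpha i/c^2\bigr)|w_j|\le e^{\nu i}|w_j| .
\]
The last step uses $6(\log5)^2<20$ and $i>cN_1/\log5$.
\end{proof}

\begin{lemma}\label{euclid}
There is $b_1=b/K$ such that, for $\zeta_*\in\cC$ and $k\ge1$, the ball $B(\zeta_*,b_1^{k+1})$ lies in the $Q^{(k)}$ containing $\zeta_*$. Moreover $\dist(\zeta_j,\cC)\ge K^{-1}e^{-13\alpha j}$ for $\zeta\in\Gamma$, $j\ge1$.
\end{lemma}

\begin{proof}
The ball of radius $b/K$ about $f^{-k}\zeta_*$ lies in $R_0$, and $Df$ multiplies norms by at least $b/5$. So $B(\zeta_*,b_1^{k+1})$ lies in the interior of $R_k$. It meets no side of $Q^{(k)}$, which proves the first claim.

Let $\eps=|\zeta_j-\zeta_*|$, which is positive by \eqref{crit}. If $b_1^{k+2}\le\eps<b_1^{k+1}$ with $k\ge1$, then $\zeta_j\in Q^{(k)}$, and $d_\cC(\zeta_j)\le\eps+Kb^{k/4}\le K\eps^{1/13}$. If $\eps\ge b_1^2$, then $d_\cC(\zeta_j)\le\eps+Kb^{1/4}\le K\eps^{1/13}$. Now use \eqref{crit}.
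\end{proof}

\section{Application to the SRB measure.}\label{s3}

\subsection{Regular points.}

A \emph{plaque} over an interval $J$ is an unstable arc which is a graph over $J$ and has $\infty$-admissible tangents. Distinct plaques over $J$ are disjoint. A point $z$ is \emph{$\ell$-regular} if the unstable arc of radius $\ell$ about $z$, measured in arclength, has $\infty$-admissible tangents and satisfies $|(\log\sigma)'|\le1/\ell$.

Plaques have curvature at most $b^{1/2}$. Indeed, let $\xi$ be an arclength parametrization and $\xi_i=f^{-i}\circ\xi$. The formula for $f$ gives
\[
|\det(\xi_{i-1}',\xi_{i-1}'')|\le b|\det(\xi_i',\xi_i'')|+4b|\xi_i'|^3 .
\]
So the curvature of $\xi$ is at most $4\sum_{j\ge1}(b\mu^3)^j$ plus $(b\mu^3)^i$ times the curvature of $\xi_i$. The last term tends to $0$ along the backward returns to a Pesin set.

Cut the line into intervals of length $\ell/2$. An $\ell$-regular point lies on a plaque over one of them, on which the conditional density is at most $K/\ell$. Hence, for a Borel set $Y\subset\mathbb R$ and $\ell\le1$,
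\begin{equation}\label{strip}
\rho\{z\text{ is }\ell\text{-regular and }x(z)\in Y\}\le K|Y|/\ell .
\end{equation}

\begin{lemma}\label{tangent}
Let $\gamma$ be a plaque over $J$ which meets $Q^{(k)}$, $k\ge1$. Suppose that $J$ lies in the horizontal range of $Q^{(k)}$ and contains the abscissas of all critical points in $Q^{(k)}$. Then $\gamma$ contains exactly one point $\zeta_\gamma\in\cC$. Lemma \ref{fold} and the first two bounds of \eqref{crit} hold at $\zeta_\gamma$, with $\tau$ tangent to $\gamma$. The plaque is flat relative to $\zeta_\gamma$.
\end{lemma}

\begin{proof}
The plaque lies in $\Omega$, so it cannot cross a horizontal side of any generation. It therefore lies in $Q^{(k)}$, and in a single component of $Q^{(k)}\cap R_{k+1}$. It meets the $Q^{(k+1)}$ in that component, since $J$ contains the abscissas of its critical points. Repeating this gives nested arcs, which shrink to the only point of $\gamma\cap\cC$. By Lemma \ref{position}(a), this point and its tangent are limits of pairs $(\zeta,\tau)$ with $\zeta\in\Gamma$. The estimates pass to the limit, as does $(H_N)$. Flatness follows from the curvature bound.
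\end{proof}

\begin{lemma}\label{growth}
There is $\ell_*=\ell_*(d_0)\le1/8$ with the following property. Suppose that a block of weight $h$ starts at an $\ell$-regular point, $\ell\le\ell_*$. Then its free points, including the return, are $\ell/K'$-regular. Its endpoint is regular with radius $\min(e^{h/2}\ell,\ \ell_*e^{-\eta h})$.
\end{lemma}

\begin{proof}
Let $D$ be the expansion of an iterate along the arc of radius $\ell$. Suppose that $D\ge D_0$, that $|(\log D)'|\le3/\ell$, and that the image tangents are $\infty$-admissible. The image density is $\sigma/D$, so the image of the centre is $D_0\ell/4$-regular.

Take $\ell_*$ so small that the images of the arc before the return, at most $N_0$ in number, avoid $\{|x|<d_0/2\}$. The curvature bound gives $|(\log D)'|\le K'$ for these iterates, and we may assume $K'\ell_*\le1/2$. So each free point is $D(z)\ell/8$-regular, where $z$ is the starting point and $D(z)\ge d_0^{N_0}$. This proves the first claim, and the second for a block without return.

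A return point is regular with radius $\ell'=\min(c_0\ell/8,\,d/2)$. On the corresponding arc, Lemma \ref{recover} gives $D\ge d^{-1+\eta}$ and $|(\log D)'|\le6/d\le3/\ell'$. The endpoint is thus regular with radius
\[
d^{-1+\eta}\ell'/4\ge\min(d^{-1/2}\ell,\ d^\eta/8).\qedhere
\]
\end{proof}

\subsection{The measure near the tangencies.}

The next estimate has an exponent as large as we please. It will let us discard the irregular points, although the integrand of $\kappa_n$ is exponentially large.

\begin{prop}\label{structure}
(a) Let $Z_\eps$ be the set of points within $\eps$ of $\cC$ which are not $\eps$-regular. Then $\rho(Z_\eps)\le K'\eps^{1/(3\eta)}$.

(b) There is $0<l\le d_0$, independent of $(a,b)$, and a family $\cP_0$ of plaques over $[-l,l]$ on which $|(\log\sigma)'|$ is bounded and whose union has positive measure.
\end{prop}

\begin{proof}
For almost every point, $|Df^{-i}|_{E^u}|\to0$. At the backward iterate where this quantity is largest, no backward iterate expands $E^u$. By bounded distortion on a short unstable arc, that point is regular for some radius. So regular points have positive measure. Also $\rho(\cC)=0$, since $\cC$ has dimension less than $1$ by \eqref{cover}.

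Choose an $\ell_0$-regular point, $\ell_0\le\ell_*$, whose orbit avoids $\cC$ and satisfies Birkhoff's theorem for the countably many functions used below. (It suffices to treat rational $\eps$.) Cut its orbit into blocks, starting at times $n_i$ and of weights $h_i$. By Lemma \ref{growth}, block $i$ starts at an $\ell_*e^{-L_i}$-regular point, where
\[
L_0=\log(\ell_*/\ell_0),\qquad L_{i+1}=\max(L_i-h_i/2,\ \eta h_i).
\]
Put $h_{-1}=L_0/\eta$. For every $i\ge0$ there is then $j=j(i)<i$ with
\begin{equation}\label{charge}
L_i=\eta h_j-\tfrac12\sum_{j<k<i}h_k .
\end{equation}
The index $j=-1$ occurs only finitely often. Define
\[
F(h)=\limsup_{N\to\infty}\frac1{n_N}\sum_{0\le i<N,\ h_i\ge h}h_i .
\]
By \eqref{length}, $F\le4$.

\emph{Step 1: $F$ decays exponentially.} Let $h\ge2$, so that blocks with $h_i\ge h$ contain a return.

Suppose first that $L_i\le h_i/4$, and put $m=\lfloor h_i\rfloor$. The return point lies in the set $B_m$ of $e^{-m/4}/K'$-regular points whose abscissa is within $e^{-m}$ of that of a point of $\Gamma$. By \eqref{cover} and \eqref{strip}, $\rho(B_m)\le K'e^{-m/2}$. By Birkhoff's theorem these blocks contribute to $F(h)$ at most
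\[
\sum_{m\ge\lfloor h\rfloor}(m+1)\rho(B_m)\le K'e^{-h/3}.
\]

Suppose next that $L_i>h_i/4$. Then \eqref{charge} gives $\sum_{j<k\le i}h_k<4\eta h_j$. As $4\eta\le1/2$, we have $h_j\ge2h$, and all such blocks $i$ with the same $j$ have total weight at most $h_j/2$. They contribute at most $F(2h)/2$.

Thus $F(h)\le K'e^{-h/3}+F(2h)/2$. Iterating, and using $F\le4$,
\begin{equation}\label{F}
F(h)\le K'e^{-h/3}.
\end{equation}
If $L_i>L$, then \eqref{charge} gives $h_j>L/\eta$ and $i-j\le2\eta h_j+1\le2h_j$. Therefore
\begin{equation}\label{short}
\limsup_{N\to\infty}\frac1{n_N}\#\{i<N:L_i>L\}\le2F(L/\eta)\le K'e^{-L/(3\eta)}.
\end{equation}

\emph{Step 2: proof of (a).} We bound the frequency of visits to $Z_\eps$. By Lemma \ref{growth}, a free visit in block $i$ requires $L_i>\log(1/\eps)-K'$. A block has at most $N_0+1$ free times. By \eqref{short}, these visits have frequency at most $K'\eps^{1/(3\eta)}$.

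At the $j$-th bound time, \eqref{expand} puts the point within $(Kb)^j+3e^{-\beta j}/K_2$ of $\zeta_j$. Since $\beta\ge13\alpha$ and $K_2$ is large, this is at most half the lower bound on $\dist(\zeta_j,\cC)$ in Lemma \ref{euclid}. A visit to $Z_\eps$ therefore requires $e^{-13\alpha j}\le K\eps$. The weight of the block is then at least $cj/3\ge c(\log(1/\eps)-K)/(39\alpha)$. A block of weight $h$ has at most $3h/c$ bound times. By \eqref{F}, these visits have frequency at most $K'\eps^{c/(117\alpha)}$. Finally $c/(117\alpha)\ge c^3/(720\alpha)=1/(3\eta)$.

\emph{Step 3: proof of (b).} By \eqref{length}, for every $h$,
\[
n_N\le(N_0+3/c)\bigl(hN+(F(h)+o(1))\,n_N\bigr).
\]
Taking $h$ large and using \eqref{F}, we get $\liminf N/n_N\ge1/K'$. Compare this with \eqref{short} for large $L$. It follows that the $\ell_1$-regular points have positive measure, for some $\ell_1>0$ independent of $(a,b)$.

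Split $I$ into finitely many intervals of length at most $\ell_1/2$, and let $J$ be any of them. The map $q$ has no wandering interval and no non-repelling cycle \cite{MS}. So there is a first $j$ with $0\in\operatorname{int}q^j(J)$. Choose a closed $J'\subset\operatorname{int}J$ such that $J',\dots,q^{j-1}(J')$ avoid $0$ and $q^j(J')\supset[-2l,2l]$. One $l\le d_0$ serves for all $J$.

Near $(a^*,0)$, $f^j$ maps the part over $J'$ of any plaque over $J$ to a plaque covering $[-l,l]$, with bounded distortion. Some $J$ carries a family of plaques of positive measure with $|(\log\sigma)'|\le1/\ell_1$. Restricting their images to $[-l,l]$ gives $\cP_0$.
\end{proof}

\section{The H\'enon susceptibility.}\label{s4}

From now on $f$ and $r$ are fixed, and $K$ may depend on them.

\begin{prop}\label{main}
For all large $n$ there are smooth functions $\varphi_n,A_n$ of $C^r$ norm $1$ such that
\[
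\kappa_n(\varphi_ne_2,A_n)\ge K^{-1}e^{-136r\eta n}\,W_n^{1/2}.
\]
\end{prop}

\begin{proof}
Put $\eps=e^{-9\eta n}$ and $\eps'=e^{-2\beta n}$. Note that $\eps'\ge3\cdot2^{-n}$ for large $n$.

\emph{The perturbation.} On the union of $\cP_0$, the measure $\rho$ disintegrates with a transverse measure $\pi_0$ and with densities at least $1/K$ with respect to $dx$. By Lemma \ref{tangent} with $k=1$, each $\gamma\in\cP_0$ contains a point $\zeta_\gamma\in\cC$. Cover $\cC$ by $K\eps^{-10}$ balls of radius $\eps^5/4$ centred on $\cC$. For one centre $\zeta_*=(x_*,y_*)$, the family
\[
\cP_1=\{\gamma\in\cP_0:|\zeta_\gamma-\zeta_*|\le\eps^5/4\}
\]
has $\pi_0(\cP_1)\ge\eps^{10}/K$. Let $0\le\varphi\le1$ be smooth, supported in $U=B(\zeta_*,\eps^5)$ and equal to $1$ on $B(\zeta_*,\eps^5/2)$, with $\|\varphi\|_{C^j}\le K\eps^{-5j}$ for $j\le r$.

\emph{The observable.} Apply \eqref{cover} with radius $5^{-n}\eps'\ge10^{-n}$. It shows that $f^n\cC$ is covered by $N\le Ke^{\beta n/4}$ balls of radius $\eps'$. Take a smooth $0\le A\le1$ which equals $1$ on the concentric balls of radius $2\eps'$ and vanishes outside those of radius $4\eps'$. Mollifying an indicator function gives such an $A$ with $\|A\|_{C^j}\le K\eps'^{-j}$ for $j\le r$. In particular $|\nabla A|\le K2^n$.

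\emph{Reduction to plaques.} Let $J=[x_*-\eps,x_*+\eps]$. Let $\cP$ be the family of plaques over $J$ which meet $U$ and satisfy $|(\log\sigma)'|\le1/\eps$. It contains the restrictions to $J$ of the plaques of $\cP_1$. Points of $U$ on no plaque of $\cP$ belong to $Z_{3\eps}$. By Proposition \ref{structure}(a), they contribute to $\kappa_n(\varphi e_2,A)$ at most $K2^n5^ne^{-3n}\le K$ in absolute value.

Let $k$ be the least integer with $K_0b^{k/4}\le\eps/2$, and let $Q^{(k)}\ni\zeta_*$. Then $\eps\le Kb^{k/4}$. For large $n$, $J$ lies in the horizontal range of $Q^{(k)}$, and $\eps^5<b_1^{k+1}$, so $U\subset Q^{(k)}$ by Lemma \ref{euclid}. Lemma \ref{tangent} thus applies to each $\gamma\in\cP$. Parametrize $\gamma$ as a flat curve $\gamma_0(t)$ relative to $\zeta_\gamma$, with $|t|\le2\eps$. Its conditional density $g(t)$ satisfies $g\le K/\eps$ and $|g'|\le K/\eps^2$. Its contribution is
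\[
I_\gamma=\int\varphi g\,\nabla A(\gamma_n)\cdot V_n\,dt .
\]

\emph{One plaque.} For $|t|\le2\cdot10^{-n}$, the point $\gamma_n(t)$ is within $3\cdot2^{-n}$ of $f^n\zeta_\gamma$. There $A=1$ and $\nabla A=0$. So we may restrict to $|t|\ge10^{-n}$.

Put $m=\lceil\eta n\rceil$. Then $u_m\ge e^{-2m}/K\ge24\eps^2$, so \eqref{curve} holds at time $m$ on the whole plaque. Since $b$ is small, the first bound of \eqref{crit} gives $|\tau_m|\le e^{-10n}$, and also $b^m\le e^{-10n}$. Define
\[
\Phi=\frac{\gamma_m\cdot w_m}{|w_m|^2},\qquad V=\frac{V_m\cdot w_m}{|w_m|^2},\qquad\psi=\frac V{\Phi'} .
\]
By \eqref{curve},
\[
|\Phi'+2at|\le|t|/4,\quad|\Phi''+2a|\le1/5,\quad|V-1|\le10^{-3},\quad|V'|\le10^{-3}/|t| .
\]
As $2.8\le2a\le4$, these bounds give
\begin{equation}\label{psi}
|\psi|\le\frac1{|t|},\qquad\psi'=-\frac{V\Phi''}{\Phi'^2}+\frac{V'}{\Phi'}\ge\frac1{10t^2}.
\end{equation}

Write $e_2=\psi\gamma_0'+e$. By the choice of $\psi$, the vector $Df^me=V_m-\psi\gamma_m'$ is orthogonal to $w_m$. Hence
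\[
|Df^me|\,|V|\,|w_m|=|\det(Df^me,V_m)|=b^m|\det(e,e_2)|=b^m|\psi| .
\]
It follows that $|\nabla A\cdot Df^ne|\le K\,2^n5^n10^ne^{-10n}\le K$. Therefore
\[
I_\gamma=\int\varphi g\psi\,(A\circ\gamma_n-1)'\,dt+O(1)=\int(1-A\circ\gamma_n)\,(\varphi g\psi)'\,dt+O(1).
\]
There are no boundary terms, since $A\circ\gamma_n=1$ at $|t|=10^{-n}$ and $\varphi=0$ at the ends of the plaque. Now $|(\varphi g)'|\le K\eps^{-6}$, and $\int dt/|t|\le Kn$ on our range. So \eqref{psi} gives
\begin{equation}\label{positive}
I_\gamma\ge\frac1{10}\int\frac{(1-A\circ\gamma_n)\,\varphi g}{t^2}\,dt-Kn\eps^{-6}.
\end{equation}
The integrand is nonnegative on every plaque. We may thus integrate \eqref{positive} over $\cP$ and keep, in the first term, only the plaques of $\cP_1$.

\emph{The lower bound.} Let $\gamma\in\cP_1$ and $t_0^2=u_n/24$, where $u_n$ refers to $\zeta_\gamma$. Then $2t_0\le|w_n|^{-1/2}\le Ke^{-cn/2}\ll\eps^5$, so $\varphi=1$ for $t\in[t_0,2t_0]$. By $(H_n)$, $M_n\le K_1e^{\nu n}|w_n|$, whence
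\[
t_0^2|w_n|\ge e^{-4\beta n/3}/K\ge16N\eps'
\]
for large $n$. By \eqref{curve}, the component of $\gamma_n$ along $w_n$ is monotone on $[t_0,2t_0]$, with speed at least $t_0|w_n|$. The set of these $t$ with $A(\gamma_n(t))\ne0$ therefore has length at most $8N\eps'/(t_0|w_n|)\le t_0/2$. So
\[
\int_{t_0}^{2t_0}\frac{1-A\circ\gamma_n}{t^2}\,dt\ge\frac1{8t_0}\ge\frac{W_n^{1/2}}8 .
\]
On $\cP_1$ we have $\rho\ge K^{-1}dx\,d\pi_0$. Altogether,
\[
\kappa_n(\varphi e_2,A)\ge K^{-1}\eps^{10}W_n^{1/2}-Kn\eps^{-6}.
\]
The first term dominates, because $W_n\ge e^{cn}/K$ and $144\eta<c/2$. Dividing $\varphi$ and $A$ by their $C^r$ norms costs a factor $K\eps^{-5r}\eps'^{-r}$. Finally $9\eta(10+5r)+2\beta r\le136r\eta$.
\end{proof}

\begin{proof}[Proof of the theorem.]
Put $X_n=\varphi_ne_2$ and $G=\Lambda/2-\theta$. Since $136r\eta<\theta$, Proposition \ref{main} shows that $e^{-Gn}\kappa_n(X_n,A_n)$ tends to infinity exponentially fast.

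Each $\kappa_n$ is a continuous bilinear form on $C^r\times C^r$. For every $M$, the set of pairs with $|\kappa_n(X,A)|\le Me^{Gn}$ for all $n$ is closed. If it had an interior point, bilinearity would bound $e^{-Gn}\|\kappa_n\|$, which is impossible. The union of these sets is therefore meagre. Outside it the radius of convergence is at most $e^{-G}$. This proves the first statement.

For the second, fix any $(X,A)$ and set
\[
\tilde X=X+\sum_j j^{-2}s_jX_j,\qquad\tilde A=A+\sum_j j^{-2}t_jA_j,
\]
with $s_j,t_j$ independent and uniform on $[-1,1]$. The law of the perturbation has compact support. Conditionally on the other variables,
\[
\kappa_n(\tilde X,\tilde A)=(P_nt_n+P')s_n+P''t_n+P''',\qquad P_n=n^{-4}\kappa_n(X_n,A_n).
\]
The coefficient of $s_n$ has modulus at most $n^{-2}P_n$ with probability at most $n^{-2}$. Outside this event, $|\kappa_n(\tilde X,\tilde A)|\le n^{-4}P_n$ has probability at most $n^{-2}$. By the Borel--Cantelli lemma, almost surely $|\kappa_n(\tilde X,\tilde A)|\ge n^{-8}\kappa_n(X_n,A_n)$ for all large $n$. This proves prevalence.

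Both arguments use only fields of the form $\varphi e_2$, so they apply in that subspace too.
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Let $(X_0,A_0)$ have radius at most $e^{-G}$. Then so does $(e_2+sX_0,\ x+sA_0)$, for all real $s$ with at most two exceptions. Indeed its susceptibility is quadratic in $s$, and three values determine the leading coefficient, which is the susceptibility of $(X_0,A_0)$. So the singularity is present for arbitrarily small modifications of the pair used in \cite{Ce}.
\item Ruelle \cite{Ru11} calls $\rho$ infinitesimally stable when $\kappa_n(X,A)\to0$ exponentially for all $X$ and $A$ in given spaces. The measures above are not infinitesimally stable in $C^r$.
\end{enumerate}

\section{Conclusion.}

For a positive measure set of strongly dissipative H\'enon maps, the response to a typical $C^r$ perturbation grows exponentially, and the complex susceptibility is singular in the upper-half plane. The proof rests on the sign in \eqref{positive}, and on Proposition \ref{structure}, which shows that almost all the mass near the tangencies lies on long regular curves.

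Several questions remain open here. We have not treated the classical parameters $(1.4,0.3)$, nor the particular pair $(e_2,x)$. The parameter set depends on $r$, because the test functions vary on exponentially small scales, so $C^\infty$ data are not covered. We have bounded the radius of convergence only from above. Finally, the singularity is a pole whenever $\Psi$ continues meromorphically across its circle of convergence, but we have not decided whether it does. The results of \cite{BMS} for interval maps suggest that this circle may be a natural boundary.

\end{document}
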